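\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open problem}
\newtheorem{claim}{Claim}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\tuple}[1]{\bar{#1}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Con}{Con}

\begin{document}

\title{One operation is not enough for congruence lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The congruence lattice of an algebra with finitely many operations can always be represented using two operations, one binary and one unary. We show that it cannot always be represented using one operation, of whatever arity. We also show that a single operation represents more lattices each time its arity is increased.
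\end{abstract}

\section{Introduction}

This paper determines how many operations are needed to represent the congruence lattices of algebras of finite signature. The answer is two. In particular, not every such lattice is the congruence lattice of a groupoid. We begin with the precise statement, then describe the earlier work and the plan of the proof.

\subsection*{Main result}

We write a signature as the list of the arities of its operation symbols. Constants have no influence on congruences and are not counted. For a signature $\tau$, let $\Lat(\tau)$ be the class of lattices isomorphic to the congruence lattice $\Con \str B$ of some algebra $\str B$ of signature $\tau$. Thus $\Lat(2)$ consists of the congruence lattices of groupoids. Let $\Lat_\fin$ be the union of the classes $\Lat(\tau)$ over all finite signatures.

Adding dummy variables shows that $\Lat(n) \subseteq \Lat(n+1)$, and it is known that $\Lat_\fin = \Lat(2,1)$, see Proposition~\ref{prop:two}. The question is whether the unary operation can be dropped, possibly at the price of raising the arity of the other one. Often it can. For instance, finitely many idempotent operations can be merged into one by composition. In general it cannot, and the counterexamples are easy to describe.

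\begin{theorem} \label{thm:main}
Let $X$ be an uncountable set.
\begin{enumerate}
\item[(1)] Let $\str A$ be the free algebra over $X$ with a binary operation and a unary operation $^*$, subject to the single equation $x^{**} \approx x$. Then $\Con \str A$ is not isomorphic to the congruence lattice of any algebra with one operation.
\item[(2)] Let $n \geq 2$ and let $\str A$ be the absolutely free algebra over $X$ with one $n$-ary operation. Then $\Con \str A$ is not isomorphic to the congruence lattice of any algebra with one operation of arity less than $n$.
\end{enumerate}
\end{theorem}

This decides all inclusions between the classes $\Lat(\tau)$ for finite signatures $\tau$ that are not purely unary.

\begin{corollary} \label{cor:hierarchy}
We have
\[
\Lat(1) \subsetneq \Lat(2) \subsetneq \Lat(3) \subsetneq \cdots \subsetneq \bigcup_{n} \Lat(n) \subsetneq \Lat(2,1) = \Lat_\fin .
\]
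If $\tau$ is finite and has at least two operations, not all of them unary, then $\Lat(\tau) = \Lat_\fin$.
\end{corollary}

\subsection*{Background}

G. Gr\"atzer and E. T. Schmidt~\cite{GS} proved that every algebraic lattice is the congruence lattice of an algebra. Their construction uses a number of operations that grows with the lattice, which raised the question whether the signature can be fixed in advance, ideally to a single binary operation.

R. Freese, W. A. Lampe and W. Taylor~\cite{FLT} showed that it cannot. Every algebra representing the subspace lattice of an infinite dimensional vector space over an uncountable field has at least as many operations as the field has elements. W. Taylor~\cite{Taylor} later found a countable algebraic lattice that is not the congruence lattice of a semigroup.

Two positive results point in the opposite direction. W. A. Lampe~\cite{LampeII} proved that every algebraic lattice whose largest element is compact is the congruence lattice of a groupoid. This covers the congruence lattices of all finitely generated algebras of finite signature. R. McKenzie~\cite{McKenzie} showed that every finite signature can be reduced to one binary and one unary operation. We refer to~\cite{LampeSurvey} for a survey of these results and of the problems they leave.

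The lattices of Freese, Lampe and Taylor lie outside $\Lat_\fin$, so they do not separate one finite signature from another. To the best of our knowledge, it has remained open whether $\Lat(2) = \Lat_\fin$. Theorem~\ref{thm:main} shows that there are infinitely many classes in between.

Two ideas in our proof come from~\cite{FLT}. The shape of a congruence lattice can force the term condition, and the term condition can be exploited by finding many Maltsev chains built from the same terms. They appear in Lemmata~\ref{lem:tc} and~\ref{lem:family}. We use them to locate a copy of the free algebra inside an arbitrary representation of its congruence lattice. The main new step, Proposition~\ref{prop:indec}, says that almost none of the free generators in this copy is a value of the operation.

\subsection*{Outline}

Section~\ref{sect:prelim} fixes the terminology and recalls why two operations suffice. In Section~\ref{sect:free} we compute a few meets in the congruence lattices of our free algebras. These are used in Section~\ref{sect:rep} to find the copy of the free algebra, and in Section~\ref{sect:indec} to show that its generators are indecomposable. Theorem~\ref{thm:main} is deduced in Section~\ref{sect:proof}. Section~\ref{sect:open} lists two remaining questions.

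\section{Preliminaries} \label{sect:prelim}

We use only basic universal algebra, for which we refer to~\cite{BS}. The equality relation is denoted by $\Delta$. An element is \emph{isolated} for a congruence $\theta$ if its $\theta$-class is a singleton. An element that is isolated for each of several congruences is isolated for their join, and for every congruence below that join.

\emph{Path terms} $T(\xi;\tuple w)$ are defined recursively. The variable $\xi$ is a path term of \emph{depth} $0$. If $T$ is a path term of depth $k$ and $f$ is an operation symbol, then putting $T$ in one argument of $f$ and new distinct variables in the other arguments gives a path term of depth $k+1$. We do not distinguish path terms that differ only in the names of the variables $\tuple w$.

A \emph{link over} a pair $(a,b)$ of elements of an algebra is a set
\[
\{T(a;\tuple w),\, T(b;\tuple w)\},
\]
where $T$ is a path term and $\tuple w$ is a tuple of elements. We regard $T$ and $\tuple w$ as a part of the link, and the depth of the link is the depth of $T$. A \emph{chain} from $c$ to $c'$ over a set $\Pi$ of pairs is a finite sequence $c = c_0, c_1, \dots, c_k = c'$ in which every two consecutive elements form a link over a pair from $\Pi$. By Maltsev's description of congruence generation, $(c,c')$ lies in the congruence generated by $\Pi$ if and only if such a chain exists. Any chain can be shortened so that its elements are pairwise distinct.

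The following known fact is needed only for Corollary~\ref{cor:hierarchy}. We include its short proof.

\begin{proposition}[\cite{McKenzie}] \label{prop:two}
$\Lat_\fin = \Lat(2,1)$.
\end{proposition}

\begin{proof}
After adding projections and dummy variables, we may assume that $\str A$ has $k \geq 2$ operations $f_1, \dots, f_k$, all of them $k$-ary. On $A^k$ define
\[
\tuple a \circ \tuple b = (a_2, \dots, a_k, b_1), \qquad u(\tuple a) = (f_1(\tuple a), \dots, f_k(\tuple a)).
\]
Since $\tuple a \circ \tuple a$ is the cyclic shift of $\tuple a$, replacing a chosen coordinate of $\tuple a$ by a chosen coordinate of $\tuple b$ is a term operation of $(A^k;\circ)$. Hence the congruences of $(A^k;\circ)$ are exactly the coordinatewise powers $\theta^k$ of equivalence relations $\theta$ on $A$. The relation $\theta^k$ is compatible with $u$ if and only if $\theta \in \Con \str A$.
\end{proof}

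\section{The free algebras} \label{sect:free}

It is convenient to work with quotients of the algebras from Theorem~\ref{thm:main} that have a one-element subalgebra. Fix $n \geq 2$. Throughout, $\str F(X)$ denotes one of the following two free algebras over $X$.
\begin{itemize}
\item \emph{Without involution}: there is an $n$-ary operation $h$ and a constant $0$, subject to $h(0,\dots,0) \approx 0$.
\item \emph{With involution}: there is moreover a unary operation $^*$, subject to $0^* \approx 0$ and $x^{**} \approx x$.
\end{itemize}
Unless stated otherwise, the arguments apply to both variants. The elements of $X$ are called \emph{letters}, and we put $X^+ = X \cup \{0\}$.

Read from left to right, the defining equations form a terminating and confluent rewriting system. We therefore identify the elements of $\str F(X)$ with the terms that have no subterm $h(0,\dots,0)$, $0^*$, or $s^{**}$. In such a term, every subterm other than $0$ contains a letter. The maps $h\colon F(X)^n \to F(X)$ and $^*$ are injective.

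The \emph{address} of an occurrence of a letter in a term is the word over $\{1,\dots,n,*\}$ that describes the path from the root to this occurrence. Let $s[x]$ be the set of addresses of the letter $x$ in $s$. We need three facts.
\begin{enumerate}
\item[(A1)] The sets $s[x]$, $x \in X$, are pairwise disjoint, and together they determine $s$.
\item[(A2)] If an endomorphism $\rho$ maps $X$ into $X^+$, then $\rho(s)[y]$ is the union of the sets $s[x]$ with $\rho(x) = y$.
\item[(A3)] If $s[x] \cap t[y] \neq \emptyset$ and $\sigma(s) = \sigma(t)$ for an endomorphism $\sigma$, then $\sigma(x) = \sigma(y)$.
\end{enumerate}
Fact (A1) is clear from the description of the elements. Fact (A2) holds because, after the substitution, only subterms without letters are rewritten. Fact (A3) follows from the injectivity of the operations by induction on the length of a common address.

We record a consequence of (A2) for an endomorphism $\rho$ that maps $X$ into $X^+$.
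\begin{enumerate}
\item[(A4)] If $\rho(s)$ is a letter, then $s$ is a letter. If $\rho(s) = h(y_1,\dots,y_n)$ with letters $y_i$, then $s = h(x_1,\dots,x_n)$ with letters $x_i$ such that $\rho(x_i) = y_i$.
\end{enumerate}

Let $\theta(s,t)$ be the congruence of $\str F(X)$ generated by $(s,t)$. For $Z \subseteq X$, let
\[
\kappa(Z) = \bigvee_{z \in Z} \theta(z,0).
\]
Every compact congruence lies below $\kappa(Z)$ for some finite $Z$. The kernel of an endomorphism $\sigma$ with $\sigma\sigma = \sigma$ is generated by the pairs $(x,\sigma(x))$, $x \in X$. For example, $\kappa(Z)$ is the kernel of the substitution of $0$ for the letters in $Z$, and for $e \in X^+$ the congruence $\theta(y,e)$ is the kernel of the substitution of $e$ for $y$. So (A2) and (A4) describe these congruences.

\begin{lemma} \label{lem:meets}
Let $x,y,z$ be distinct letters, $Z \subseteq X$, and $e \in X^+$.
\begin{enumerate}
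\item[(i)] If $y \notin Z$ and $e \neq y$, then $\theta(y,e) \wedge \kappa(Z) = \Delta$.
\item[(ii)] If $e \neq y,z$, then $\theta(y,e) \wedge \theta(z,e) = \Delta$.
\item[(iii)] $\bigl(\theta(x,y) \vee \theta(x,z)\bigr) \wedge \kappa(\{y,z\}) \leq \theta(y,z)$.
\item[(iv)] If $y,z \notin Z$ and $\sigma$ is an endomorphism with $\sigma(y) \neq \sigma(z)$, then
\[
\ker\sigma \wedge \bigl(\theta(y,z) \vee \kappa(Z)\bigr) \leq \kappa(Z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, let $(s,t)$ belong to the meet. We use (A1) and (A2) without further mention.

(i), (ii). The second congruence gives $s[y] = t[y]$. The first gives $s[u] = t[u]$ for all letters $u \neq y,e$. If $e$ is a letter, it also gives $s[y] \cup s[e] = t[y] \cup t[e]$, whence $s[e] = t[e]$. Thus $s=t$.

(iii). The second congruence gives $s[u] = t[u]$ for all letters $u \neq y,z$, including $u = x$. The first gives $s[x] \cup s[y] \cup s[z] = t[x] \cup t[y] \cup t[z]$. Hence $s[y] \cup s[z] = t[y] \cup t[z]$, and $(s,t) \in \theta(y,z)$.

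(iv). The second congruence gives $s[u] = t[u]$ for all letters $u \notin Z \cup \{y,z\}$, and $s[y] \cup s[z] = t[y] \cup t[z]$. By (A3), the sets $s[y] \cap t[z]$ and $s[z] \cap t[y]$ are empty. Hence $s[y] = t[y]$ and $s[z] = t[z]$, so $(s,t) \in \kappa(Z)$.
\end{proof}

The last lemma of this section is used only for the second part of Theorem~\ref{thm:main}.

\begin{lemma} \label{lem:isolated}
Let $\str F(X)$ be without involution and let $\theta$ be a congruence generated by a set $\Pi$ of pairs. Suppose that the letters $y_1, \dots, y_n$ are isolated for $\theta$ and that at least one of them does not occur in $\Pi$. Then $h(y_1,\dots,y_n)$ is isolated for $\theta$.
\end{lemma}

\begin{proof}
Otherwise $h(y_1,\dots,y_n) = T(s;\tuple w) \neq T(t;\tuple w)$ for a path term $T$ and a pair with $(s,t) \in \Pi$ or $(t,s) \in \Pi$. Since $h$ is injective and no letter is a value of $h$, the element $s$ is either $h(y_1,\dots,y_n)$ or one of the $y_i$. The first case is excluded because some $y_i$ does not occur in $\Pi$. The second is excluded because $s$ is not isolated.
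\end{proof}

\section{Representations} \label{sect:rep}

From now on, $X$ has cardinality $\aleph_1$.

\begin{definition}
A \emph{representation over $X$} consists of an algebra $\str B = (B;f)$ with one operation, an element $o \in B$, and an isomorphism between $\Con \str F(X)$ and $\Con \str B$.
\end{definition}

The arity of $f$ is denoted by $m$. We identify the two congruence lattices, so that $a \equiv b \pmod\theta$ makes sense for $a,b \in B$ and $\theta \in \Con \str F(X)$. The least such $\theta$ is denoted by $d(a,b)$. It is a compact congruence of $\str F(X)$, and $d(a,c) \leq d(a,b) \vee d(b,c)$.

We will repeatedly simplify a representation by passing to a quotient. Let $Y \subseteq X$ be uncountable and let $\rho\colon \str F(X) \to \str F(Y)$ be a homomorphism that fixes every letter in $Y$. The lattices $\Con \str F(Y)$ and $\Con(\str B/\ker\rho)$ are both isomorphic to the filter above $\ker\rho$. Hence $\str B/\ker\rho$ is a representation over $Y$. We call it the \emph{reduction along $\rho$}, and we keep the names of elements of $B$ for their classes.

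In the reduction, the new $d(a,b)$ is generated by the $\rho$-image of the old one. In particular,
\begin{equation} \label{eq:reduction}
d(a,b) \leq \theta(s,t) \quad \text{turns into} \quad d(a,b) \leq \theta(\rho(s),\rho(t)),
\end{equation}
and the same holds with equality in place of $\leq$. If $\rho$ maps every letter outside $Y$ to $0$, we speak of the \emph{restriction to $Y$}. A composition of reductions is a reduction, and a composition of restrictions is a restriction.

\begin{lemma}[Term condition] \label{lem:tc}
In every representation, if $T$ is a path term and $T(a;\tuple v) = T(a;\tuple w)$, then $T(b;\tuple v) = T(b;\tuple w)$ for all $b \in B$.
\end{lemma}

\begin{proof}
Choose a finite $Z \subseteq X$ such that $a \equiv b$ and, coordinatewise, $\tuple v \equiv \tuple w$ modulo $\kappa(Z)$. Take a letter $y \notin Z$. Then
\[
\kappa(Z) \leq \bigvee_{e \in Z \cup \{0\}} \theta(y,e),
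\]
so there are $a = a_0, a_1, \dots, a_k = b$ with $a_{i-1} \equiv a_i$ modulo $\theta(y,e_i)$ for some $e_i \in Z \cup \{0\}$.

Suppose that $T(a_{i-1};\tuple v) = T(a_{i-1};\tuple w)$. Then $T(a_i;\tuple v)$ and $T(a_i;\tuple w)$ are congruent modulo $\theta(y,e_i)$. They are also congruent modulo $\kappa(Z)$, so they are equal by Lemma~\ref{lem:meets}(i). The lemma follows by induction on $i$.
\end{proof}

The next notion describes elements of $B$ that depend uniformly on one letter.

\begin{definition}
A \emph{family} in a representation over $X$ is a system $(q_e)_{e \in X^+}$ of elements of $B$ such that $q_0 = o$ and $d(q_a,q_b) \leq \theta(a,b)$ for all $a,b \in X^+$.
\end{definition}

By~\eqref{eq:reduction}, a family remains a family in every reduction, once the indices outside $Y^+$ are discarded.

\begin{lemma} \label{lem:family}
Let $b_y$, $y \in X$, be arbitrary elements of a representation, and put $b_0 = o$. There is an uncountable $Y \subseteq X$ such that $(b_e)_{e \in Y^+}$ is a family in the restriction to $Y$.
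\end{lemma}

\begin{proof}
For each letter $y$, choose a finite set $Z_y \ni y$ with $d(o,b_y) \leq \kappa(Z_y)$. By the $\Delta$-system lemma~\cite{Kunen}, there are a finite set $R$ and an uncountable $Y_1 \subseteq X \setminus R$ such that $Z_y \cap Z_z = R$ for all distinct $y,z \in Y_1$. Then $Z_y \cap Y_1 = \{y\}$ for $y \in Y_1$. After restricting to $Y_1$ we thus have
\begin{equation} \label{eq:support}
d(o,b_y) \leq \theta(y,0) \quad \text{for all } y \in Y_1 .
\end{equation}

Fix $x \in Y_1$. The congruence $\theta(x,0)$ is compact, so as a congruence of $\str B$ it is generated by a finite symmetric set $\Pi \subseteq B^2$. Let $y \in Y_1 \setminus \{x\}$. By~\eqref{eq:support}, $o \equiv b_y$ modulo $\theta(x,0) \vee \theta(x,y)$. Hence in $\str B/\theta(x,y)$ there is a chain from $o$ to $b_y$ over $\Pi$. In other words, there are $o = c^y_0, c^y_1, \dots, c^y_k = b_y$ such that
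\[
c^y_{i-1} \equiv T_i(a_i;\tuple w^y_i), \qquad T_i(a'_i;\tuple w^y_i) \equiv c^y_i \pmod{\theta(x,y)}
\]
for some path terms $T_i$, pairs $(a_i,a'_i) \in \Pi$, and tuples $\tuple w_i^y$. There are only countably many finite sequences $(T_i,a_i,a'_i)_{i \leq k}$. So one and the same sequence works for all $y$ from an uncountable set $Y \subseteq Y_1 \setminus \{x\}$.

Take distinct $y,z \in Y$ and put $\eta = \theta(x,y) \vee \theta(x,z)$. The quotient $\str B/\eta$ is the reduction along the substitution of $x$ for $y$ and $z$, so Lemma~\ref{lem:tc} applies to it. If $c^y_{i-1} \equiv c^z_{i-1}$ modulo $\eta$, then $T_i(a_i;\tuple w_i^y) \equiv T_i(a_i;\tuple w_i^z)$, hence $T_i(a'_i;\tuple w_i^y) \equiv T_i(a'_i;\tuple w_i^z)$, and so $c^y_i \equiv c^z_i$. By induction, $b_y \equiv b_z$ modulo $\eta$.

By~\eqref{eq:support}, we also have $b_y \equiv b_z$ modulo $\kappa(\{y,z\})$. Lemma~\ref{lem:meets}(iii) now gives $d(b_y,b_z) \leq \theta(y,z)$. This inequality and~\eqref{eq:support} survive the restriction to $Y$.
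\end{proof}

\begin{definition}
A representation over $X$ is \emph{marked} if $f(o,\dots,o) = o$ and it is equipped with elements $p_s \in B$, $s \in F(X)$, such that $p_0 = o$ and
\[
d(p_s,p_t) = \theta(s,t) \quad \text{for all } s,t \in F(X).
\]
\end{definition}

The elements $p_s$ form the copy of the free algebra mentioned in the introduction. They are pairwise distinct, and $(p_e)_{e \in X^+}$ is a family. A reduction of a marked representation along $\rho$ is again marked, and in it $p_s$ becomes equal to $p_{\rho(s)}$.

\begin{lemma} \label{lem:marked}
Every representation has a reduction that can be marked.
\end{lemma}

\begin{proof}
Choose a finite $Z$ with $d(o,f(o,\dots,o)) \leq \kappa(Z)$. After restricting to $X \setminus Z$ we may assume that $f(o,\dots,o) = o$.

The join of the congruences $d(o,b)$, $b \in B$, is the full congruence. So for every letter $y$ there is $b_y \in B$ such that $y$ is not isolated for $d(o,b_y)$. By Lemma~\ref{lem:family}, the elements $b_y$ form a family in the restriction to some $Y$. A letter $y \in Y$ is still not isolated for $d(o,b_y)$ there, because by (A4) the restriction maps no element other than $y$ to $y$.

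Let $x,y \in Y$ be distinct. We have $d(o,b_y) \leq \theta(x,0) \vee d(b_x,b_y)$, and $y$ is isolated for $\theta(x,0)$. Hence $y$ is not isolated for $d(b_x,b_y)$. But $d(b_x,b_y) \leq \theta(x,y)$, and the $\theta(x,y)$-class of $y$ is $\{x,y\}$. It follows that
\[
d(b_x,b_y) = \theta(x,y).
\]

Finally, split $Y$ into two uncountable parts $Y'$ and $Y''$. Reduce along a homomorphism $\rho\colon \str F(Y) \to \str F(Y')$ that fixes the letters in $Y'$ and maps $Y''$ onto $F(Y')$. For $s \in F(Y')$, choose $y \in Y''$ with $\rho(y) = s$ and put $p_s = b_y$. By~\eqref{eq:reduction}, these elements have the required properties.
\end{proof}

\section{Indecomposable generators} \label{sect:indec}

The following lemma is a strong form of cancellation. If a term takes the same value at two different members of a family, even with different parameters, then it does not distinguish between members of that family at all.

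\begin{lemma} \label{lem:cancel}
Let $(q_e)$ be a family in a representation over $X$, let $T$ be a path term, and let $\sigma$ be an endomorphism of $\str F(X)$. Suppose that $a,b \in X^+$ satisfy $\sigma(a) \neq \sigma(b)$ and that
\[
T(q_a;\tuple u) \equiv T(q_b;\tuple v) \pmod{\ker\sigma}
\]
for some tuples $\tuple u, \tuple v$. Then $T(q_e;\tuple w) = T(o;\tuple w)$ for all $e \in X^+$ and all tuples $\tuple w$.
\end{lemma}

\begin{proof}
Fix $e$ and $\tuple w$. Let $\Pi$ be a finite set of pairs in $\str F(X)$ that generates $d(T(q_a;\tuple u),T(q_b;\tuple v))$. Choose a finite $Z \subseteq X$ such that $Z$ contains all letters occurring in $\Pi$, the elements $a,b,e$ lie in $Z \cup \{0\}$, and $\tuple u \equiv \tuple v \equiv \tuple w$ modulo $\kappa(Z)$.

Take distinct letters $y,z \notin Z$. Let $\sigma'$ be an endomorphism that agrees with $\sigma$ on $Z$ and satisfies $\sigma'(y) = \sigma(a)$ and $\sigma'(z) = \sigma(b)$. Its kernel contains $\Pi$, $(y,a)$ and $(z,b)$. Therefore
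\[
T(q_y;\tuple u) \equiv T(q_a;\tuple u) \equiv T(q_b;\tuple v) \equiv T(q_z;\tuple v) \pmod{\ker\sigma'}.
\]
The two outer elements are also congruent modulo $\theta(y,z) \vee \kappa(Z)$. By Lemma~\ref{lem:meets}(iv), they are congruent modulo $\kappa(Z)$.

It follows that $T(q_y;\tuple w) \equiv T(q_z;\tuple w)$ modulo $\kappa(Z)$. These two elements are congruent modulo $\theta(y,z)$ as well, so by Lemma~\ref{lem:meets}(i) they are equal. Denote their common value by $c$. For each $e' \in Z \cup \{0\}$, the element $T(q_{e'};\tuple w)$ is congruent to $c$ both modulo $\theta(y,e')$ and modulo $\theta(z,e')$. It thus equals $c$ by Lemma~\ref{lem:meets}(ii). Taking $e' = e$ and $e' = 0$ finishes the proof.
\end{proof}

We now come to the place where it matters that $\str B$ has just one operation. If the elements $p_y$ are values of $f$, then they can be unfolded along \emph{every} path term, in particular along those that occur in a given chain.

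\begin{proposition} \label{prop:indec}
In a marked representation, $p_y$ is a value of $f$ for at most countably many letters $y$.
\end{proposition}

\begin{proof}
Suppose not. After a restriction, $p_y$ is a value of $f$ for every letter $y$, and this remains true in all further reductions. We abbreviate $h(s,t,0,\dots,0)$ to $s \cdot t$.

\smallskip
\emph{Step 1: a uniform bound on depth.}
Let $(x_1,x_2,z)$ be a triple of distinct letters. Since $\theta(x_1 \cdot z, x_2 \cdot z) \leq \theta(x_1,x_2)$, there is a chain from $p_{x_1 \cdot z}$ to $p_{x_2 \cdot z}$ over the pair $(p_{x_1},p_{x_2})$. Call the triple \emph{$N$-good} if there is such a chain all of whose links have depth at most $N$.

Choose $\aleph_1$ pairwise disjoint triples that leave an uncountable set $Y$ of letters unused. For some $N$, uncountably many of them are $N$-good. Reduce along a homomorphism onto $\str F(Y)$ that fixes the letters in $Y$ and maps these $N$-good triples onto the set of all triples of distinct letters from $Y$. The image of a chain in a quotient is a chain with the same path terms. So now every triple of distinct letters is $N$-good, and this too remains true in all further reductions.

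\smallskip
\emph{Step 2: unfolding.}
Let $(q_e)$ be any family. We show that every $q_y$ is a value of $f$. This is clear if $q_y \in \{o,p_y\}$. Otherwise, since $d(q_y,o) \leq \theta(y,0) = d(p_y,o)$, there is a chain from $q_y$ to $o$ over $(p_y,o)$. Its first link contains $q_y$, so it has positive depth, and $q_y$ is a value of $f$.

Write $q_y = f(q^1_y,\dots,q^m_y)$ for every letter $y$. After $m$ applications of Lemma~\ref{lem:family}, each of $q^1, \dots, q^m$ is a family. We apply this procedure to the family $p$, then to each of the $m$ resulting families, and so on, for $N$ levels. This takes finitely many restrictions. Afterwards, for every path term $T$ of depth at most $N$, there is a family $(q_e)$ such that for every letter $y$,
\begin{equation} \label{eq:unfold}
p_y = T(q_y;\tuple r_y) \quad \text{for some tuple } \tuple r_y .
\end{equation}

\smallskip
\emph{Step 3: the contradiction.}
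Take distinct letters $x_1,x_2,y,z$. The triple $(x_1,x_2,z)$ is $N$-good and $p_{x_1 \cdot z} \neq p_{x_2 \cdot z}$. The first link of the chain that leaves $p_{x_1 \cdot z}$ provides a path term $T$ of depth at most $N$, a tuple $\tuple w$, and $i \in \{1,2\}$ such that
\begin{equation} \label{eq:link}
T(p_{x_i};\tuple w) = p_{x_1 \cdot z} \quad \text{and} \quad T(p_{x_1};\tuple w) \neq T(p_{x_2};\tuple w).
\end{equation}
Let $(q_e)$ be the family given by~\eqref{eq:unfold} for this $T$. Then
\begin{equation} \label{eq:compare}
T(p_{x_i};\tuple w) \equiv T(q_y;\tuple r_y) \pmod{\theta(y, x_1 \cdot z)}.
\end{equation}

Let $\sigma$ be the endomorphism that sends $x_1$ and $x_2$ to $0$, sends $y$ to $0 \cdot z$, and fixes the other letters. Its kernel contains $(y,x_1 \cdot z)$ and $(x_i,0)$. Since $p_0 = o = q_0$, formula~\eqref{eq:compare} gives
\[
T(q_0;\tuple w) \equiv T(q_y;\tuple r_y) \pmod{\ker\sigma}.
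\]
As $\sigma(y) = 0 \cdot z \neq 0 = \sigma(0)$, Lemma~\ref{lem:cancel} yields $T(q_y;\tuple r_y) = T(o;\tuple r_y)$.

Now let $\tau$ be the endomorphism that sends $y$ to $x_1 \cdot z$ and fixes the other letters. By the last equality, formula~\eqref{eq:compare} becomes
\[
T(p_{x_i};\tuple w) \equiv T(p_0;\tuple r_y) \pmod{\ker\tau}.
\]
As $\tau(x_i) = x_i \neq 0$, Lemma~\ref{lem:cancel} applies once more, this time to the family $p$. It gives $T(p_{x_1};\tuple w) = T(o;\tuple w) = T(p_{x_2};\tuple w)$, contrary to~\eqref{eq:link}.
\end{proof}

\section{Proof of the main theorem} \label{sect:proof}

Each algebra $\str A$ in Theorem~\ref{thm:main} has a homomorphism onto the corresponding variant of $\str F(X)$ with $|X| = \aleph_1$, obtained by mapping its free generators onto $X^+$. If $\Con \str A$ were isomorphic to the congruence lattice of an algebra with one $m$-ary operation, then a quotient of that algebra would be a representation over $X$. By Lemma~\ref{lem:marked}, there would be a marked representation with an $m$-ary operation. Theorem~\ref{thm:main} thus follows from the next two propositions.

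\begin{proposition}
If $\str F(X)$ is with involution, then there is no marked representation.
\end{proposition}

\begin{proof}
Suppose there is one, and let $y$ be a letter. Since $\theta(y,0) = \theta(y^*,0)$, there is a chain from $p_y$ to $o$ over $(p_{y^*},o)$. Its first link contains $p_y$, which differs from both $p_{y^*}$ and $o$. So this link has positive depth, and $p_y$ is a value of $f$. This holds for every letter $y$, contrary to Proposition~\ref{prop:indec}.
\end{proof}

\begin{proposition}
If $\str F(X)$ is without involution, then every marked representation has $m \geq n$.
\end{proposition}

\begin{proof}
Suppose that $m < n$. Let $G$ be the set of letters $y$ such that $p_y$ is not a value of $f$. By Proposition~\ref{prop:indec}, $G$ is infinite.

\begin{claim} \label{cl:letter}
If $y \in G$ and $b \in B \setminus \{p_y\}$, then $y$ is isolated for $d(o,b)$.
\end{claim}

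Since $p_y$ is not a value of $f$, the partition of $B$ into $\{p_y\}$ and its complement is a congruence $\mu$, and $d(o,b) \leq \mu$. For $s \neq y$, the elements $p_s$ and $p_y$ are not $\mu$-related, so $\theta(s,y) \not\leq \mu$. Hence $y$ is isolated for $\mu$, viewed as a congruence of $\str F(X)$. The claim follows.

\smallskip
Fix distinct letters $c_1, \dots, c_m \in G$ and put $g = f(p_{c_1},\dots,p_{c_m})$. Let $Z$ be a finite set of letters that contains $c_1, \dots, c_m$ and all letters occurring in some finite generating set of $d(o,g)$.

\begin{claim} \label{cl:product}
Let $y_1, \dots, y_n \in G \setminus Z$ be distinct and let $a_1, \dots, a_m \in X^+ \setminus Z$. Then $s = h(y_1,\dots,y_n)$ is isolated for $\delta = d(o,f(p_{a_1},\dots,p_{a_m}))$.
\end{claim}

Let $\rho$ be the endomorphism that sends each $c_i$ to $a_i$ and fixes the other letters. Then $\delta \leq d(o,g) \vee \ker\rho$. Let $S$ be the $\ker\rho$-class of $s$. By (A4), each element of $S$ has the form $h(u_1,\dots,u_n)$, where $u_k$ is either $y_k$ or some $c_i$ with $a_i = y_k$.

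Since $m<n$, some $y_k$ is not among $a_1, \dots, a_m$. This letter lies outside $Z$ and occurs in every element of $S$. Moreover, all letters of $G$ are isolated for $d(o,g)$ by Claim~\ref{cl:letter}, because $g$ is a value of $f$. Lemma~\ref{lem:isolated} shows that every element of $S$ is isolated for $d(o,g)$. Hence $S$ is a class of $d(o,g) \vee \ker\rho$.

Now let $(s,t) \in \delta$. By the above, $t \in S$. We also have $\delta \leq \kappa(X \setminus Z)$, because $f(o,\dots,o) = o$ and no $a_i$ lies in $Z$. Therefore $t[c_i] = s[c_i] = \emptyset$ for every $i$, and so $t=s$. This proves the claim.

\smallskip
Choose distinct letters $x_1,x_2,z_2,\dots,z_n \in G \setminus Z$ and write $s(x) = h(x,z_2,\dots,z_n)$. There is a chain with pairwise distinct elements from $p_{s(x_1)}$ to $p_{s(x_2)}$ over $(p_{x_1},p_{x_2})$. It has no link of depth $0$. Indeed, otherwise $p_{x_1}$ would be an inner element of the chain, its other link would have positive depth, and $p_{x_1}$ would be a value of $f$.

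Consequently, $\theta(s(x_1),s(x_2))$ lies below a join of congruences of the form $d(T(p_{x_1};\tuple w),T(p_{x_2};\tuple w))$ with $T$ of depth exactly $1$. The element $s(x_1)$ is not isolated for at least one of them. Fix the corresponding $T$ and $\tuple w$, and for letters $x,y$ put
\[
\delta(x,y) = d(T(p_x;\tuple w),T(p_y;\tuple w)) \leq \theta(x,y).
\]
By (A4), the $\theta(x_1,x_2)$-class of $s(x_1)$ is $\{s(x_1),s(x_2)\}$. Hence
\begin{equation} \label{eq:pair}
(s(x_1),s(x_2)) \in \delta(x_1,x_2).
\end{equation}

For each entry $w$ of $\tuple w$, fix a finite generating set of $d(o,w)$. Choose distinct letters $y_1,y_2 \in G \setminus Z$ that occur in none of these sets and differ from $x_1,x_2,z_2,\dots,z_n$.

\begin{claim} \label{cl:fresh}
The element $s(y_1)$ is isolated for $\delta(y_1,y_2)$.
\end{claim}

Let $\tuple v$ be obtained from $\tuple w$ by replacing every entry outside $\{p_{z_2},\dots,p_{z_n}\}$ by $o$. Then $\delta(y_1,y_2)$ lies below the join of the two congruences $d(o,T(p_{y_i};\tuple v))$, $i=1,2$, and of the congruences $d(o,w)$ for the replaced entries $w$. For the first two, $s(y_1)$ is isolated by Claim~\ref{cl:product}.

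Consider a replaced entry $w$. We have $d(o,w) \leq \kappa(X \setminus \{y_1\})$, so $w \neq p_{y_1}$. By Claim~\ref{cl:letter}, the letters $y_1,z_2,\dots,z_n$ are isolated for $d(o,w)$. By Lemma~\ref{lem:isolated}, so is $s(y_1)$. This proves the claim.

\smallskip
The element $s(x_1)$ is isolated for $\delta(y_1,y_2)$ too, since it is isolated for $\theta(y_1,y_2)$. Both $s(x_1)$ and $s(y_1)$ are isolated for $\theta(y_2,x_2)$, and together they form a class of $\theta(x_1,y_1)$. Hence $\{s(x_1),s(y_1)\}$ is a class of
\[
\theta(x_1,y_1) \vee \delta(y_1,y_2) \vee \theta(y_2,x_2).
\]
This congruence lies above $\delta(x_1,x_2)$, which contradicts~\eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hierarchy}]
Part (2) of Theorem~\ref{thm:main} gives a lattice in $\Lat(n) \setminus \Lat(n-1)$ for every $n \geq 2$. Part (1) gives a lattice in $\Lat(2,1)$ that lies in no $\Lat(n)$. If a finite signature $\tau$ has at least two operations, not all of them unary, then $\Lat(2,1) \subseteq \Lat(\tau)$ by adding dummy variables and projections. The rest is Proposition~\ref{prop:two}.
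\end{proof}

\section{Open problems} \label{sect:open}

Theorem~\ref{thm:main} needs infinitely many generators. For finite $X$, the largest congruence of $\str A$ is compact, so $\Con \str A$ is the congruence lattice of a groupoid by~\cite{LampeII}. Our proof needs uncountably many, because of the pigeonhole arguments in Lemma~\ref{lem:family} and Proposition~\ref{prop:indec}.

\begin{problem}
Does Theorem~\ref{thm:main} hold for a countably infinite set $X$? More generally, is there an algebraic lattice with countably many compact elements that is not the congruence lattice of a groupoid?
\end{problem}

Our examples are far from modular, since each of them has an infinite partition lattice as a filter. The proof also relies on Lemma~\ref{lem:meets}(iv), whose analogue for free modules is false.

\begin{problem}
Is every modular lattice in $\Lat_\fin$ the congruence lattice of a groupoid?
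\end{problem}

\end{document}
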